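\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmn}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\Lam}{\Lambda}
\newcommand{\Lc}{\Lambda^{\mathrm{con}}}
\newcommand{\Lu}{\Lambda^{\mathrm{uc}}}
\newcommand{\tmod}{{\tau_{\mathrm{mod}}}}
\newcommand{\Ft}{\mathrm{Flag}(\tmod)}
\newcommand{\ve}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\R}{\mathbb R}
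\newcommand{\Z}{\mathbb Z}
\newcommand{\hd}{\dim_{\mathrm{Haus}}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\diam}{diam}

\title{Hausdorff measures on flag limit sets\\ without the Morse property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every nonelementary regular antipodal (transverse) subgroup of a semisimple Lie group and every linear form, we compute the Hausdorff dimension of the conical limit set in the Gromov premetric. When this dimension is finite, we also compute the Hausdorff measure. For all relatively Anosov subgroups, we give a necessary and sufficient condition on the cusps for the Patterson--Sullivan measure to be a Hausdorff measure. Examples show that neither the dimension formula for Anosov subgroups nor the cusp criterion for relatively Morse subgroups extends unchanged.
\end{abstract}

Patterson \cite{Pat} and Sullivan \cite{Sul79} showed that the limit set of a convex-cocompact Kleinian group has Hausdorff dimension equal to the critical exponent $\delta$, and that its conformal measure is a Hausdorff measure. It is well understood what remains of this for more general Kleinian groups.

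\begin{thmn}[\cite{BJ}; \cite{Sul84,SV}]
Let $\G$ be a nonelementary discrete group of isometries of $\mathbb H^n$. Its conical limit set has Hausdorff dimension $\delta$. If $\G$ is geometrically finite, then the Patterson--Sullivan measure is a multiple of the $\delta$-dimensional Hausdorff measure exactly when every cusp has rank at most $\delta$.
\end{thmn}

Dey and Kapovich \cite[Thm.~A]{DK} carried the convex-cocompact theory over to Anosov subgroups of semisimple Lie groups, measuring the flag limit set with a Gromov premetric. The uniqueness, ergodicity and divergence statements in their theorem have since been extended to much larger classes of groups \cite{CZZ2,CZZ3,KOW}. The statement about Hausdorff measures has been extended to more linear forms by Dey--Kim--Oh \cite{DKO} and to relatively Morse subgroups by Kim--Oh \cite{KO}. These extensions rest on the Morse property, which makes the premetric behave like a visual metric on the boundary of a hyperbolic space.

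Here we treat all regular antipodal subgroups. This class contains the Anosov and relatively Anosov subgroups, and all discrete subgroups in rank one. The premetric need not satisfy any form of the triangle inequality on their limit sets, and the answers change accordingly.

\subsection*{Main results}
Let $G$ be a connected semisimple Lie group with finite center and no compact factors, and let $o$ be a point of its symmetric space. Let $\tmod$ be a face of the model chamber which is invariant under the opposition involution $\iota$. Let $\phi=\langle\,\cdot\,|\bar\theta\rangle$, where $\bar\theta$ is \emph{any} vector in the linear span of $\tmod$. We call $\phi$ \emph{dominant} if $\bar\theta$ lies in the cone over $\tmod$, and \emph{symmetric} if $\phi\circ\iota=\phi$. For $g,u,v\in G$ put
\[
\ell(g)=\phi(d_\Delta(o,go)),\qquad \|g\|=\frac{\ell(g)+\ell(g^{-1})}2,\qquad
(u|v)=\frac{\ell(u)+\ell(v^{-1})-\ell(v^{-1}u)}2 .
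\]

Let $\G<G$ be a nonelementary $\tmod$-regular antipodal (\emph{$\tmod$-RA}) subgroup. We write $\Lu\subset\Lc\subset\Lam$ for its uniformly conical, conical and full limit sets in $\Ft$, and
\[
\delta=\inf\Big\{s>0 : \sum_{\g\in\G}e^{-s\|\g\|}<\infty\Big\}\in(0,\infty]
\]
for its critical exponent. Diameters, Hausdorff measures $\HH^s$ and dimensions refer to the Gromov premetric $D$ of $\phi$. The definitions are in Section~\ref{sec:prelim}. The dimension depends on whether $\ell$ satisfies a coarse triangle inequality on $\G$:
\begin{equation}\label{eq:T}\tag{T}
\sup_{g,h\in\G}\big(\ell(gh)-\ell(g)-\ell(h)\big)<\infty .
\end{equation}
This is automatic for dominant forms, and so for all the forms considered in \cite{DK}.

\begin{mainthm}\label{A}
Let $\G$ be a nonelementary $\tmod$-RA subgroup and let $\phi$ be arbitrary.
\begin{enumerate}[(i)]
\item $\hd\Lu=\delta$.
\item If \eqref{eq:T} holds, then $\hd\Lc=\delta$.
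\item If \eqref{eq:T} fails, then $\HH^s(\Lc)=\infty$ for every $s>0$.
\end{enumerate}
\end{mainthm}

Anosov subgroups have $\Lu=\Lam$, so (i) contains the dimension formulas of \cite[Thm.~A(v)]{DK} and \cite[Thm.~1.4]{DKO}.

Suppose next that \eqref{eq:T} holds and $\delta<\infty$. Let $\mu$ be a Patterson--Sullivan probability measure of dimension $\delta$ for the symmetrized form $(\phi+\phi\circ\iota)/2$. Sending a point $\zeta\in\Lam$ to infinity gives a premetric and a measure on $\Lam-\{\zeta\}$:
\[
D_\zeta(\xi,\eta)=\frac{D(\xi,\eta)}{D(\xi,\zeta)D(\zeta,\eta)},\qquad
d\mu_\zeta(\xi)=\frac{d\mu(\xi)}{\big(D(\xi,\zeta)D(\zeta,\xi)\big)^{\delta}} .
\]
The \emph{isodiametric constant} of $\mu$ is
\[
I(\mu)=\sup_E\frac{\mu_\zeta(E)}{(\diam_{D_\zeta}E)^\delta}\in(0,\infty],
\]
where $E$ runs over the compact subsets of $\Lam-\{\zeta\}$ with at least two points. It does not depend on $\zeta$.

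\begin{mainthm}\label{B}
Let $\G$ be a nonelementary $\tmod$-RA subgroup satisfying \eqref{eq:T}, with $\delta<\infty$. Then
\[
\HH^\delta(A)=\frac{\mu(A)}{I(\mu)}\qquad\text{for every Borel set }A\subset\Lc .
\]
In particular, $\HH^\delta(\Lc)$ is finite. It is positive if and only if $\G$ has divergence type and $I(\mu)<\infty$.
\end{mainthm}

For Anosov subgroups this identifies the constant of proportionality in \cite{DK,DKO}. For relatively Anosov subgroups, the finiteness of $I(\mu)$ can be read off from $\delta$ and the cusp groups.

\begin{mainthm}\label{C}
Let $\G$ be a nonelementary relatively $\tmod$-Anosov subgroup satisfying \eqref{eq:T}, with $\delta<\infty$. Then $\hd\Lam=\delta$. The measure $\HH^\delta$ on $\Lam$ is a positive multiple of $\mu$ if and only if for every cusp group $P$ there is a constant $C$ such that
\begin{equation}\label{eq:cusp}\tag{$*$}
\sum_{u\in F}e^{-\delta\|u\|}\le C\max_{u,v\in F}e^{-\delta(u|v)}
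\qquad\text{for all finite nonempty }F\subset P .
\end{equation}
Otherwise $\HH^\delta(\Lam)=0$.
\end{mainthm}

To compare this with Sullivan's criterion, we count the elements of $P$ both in balls and in sets of given diameter:
\[
N_P(T)=\#\{u\in P:\|u\|\le T\},\qquad
n_P(T)=\max\{\#F: F\subset P,\ \|u^{-1}v\|\le T\ \text{ for all }u,v\in F\}.
\]
Let $\delta(P)$ and $\kappa(P)$ be the upper exponential growth rates of $N_P$ and $n_P$. Clearly $\kappa(P)\le\delta(P)$.

\begin{maincor}\label{D}
In the setting of Theorem~\ref{C}, let $\phi$ be symmetric.
\begin{enumerate}[(i)]
\item If $\HH^\delta(\Lam)>0$, then $n_P(T)=O(e^{\delta T/2})$ for every cusp group $P$. In particular $\delta\ge2\kappa(P)$.
\item If every cusp group satisfies $\delta>2\kappa(P)$ or $N_P(T)=O(e^{\delta T/2})$, then $\HH^\delta(\Lam)>0$.
\end{enumerate}
\end{maincor}

For relatively Morse subgroups, Kim and Oh \cite[Thm.~1.8]{KO} proved that the right condition is $N_P(T)=O(e^{\delta T/2})$, so that the threshold is $2\delta(P)$, as in rank one. In general the threshold is $2\kappa(P)$, and it can be strictly smaller.

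\begin{mainthm}\label{E}
\begin{enumerate}[(i)]
\item There is a relatively Anosov subgroup, with a dominant symmetric form $\phi$ and a cusp group $P$, such that $\delta<2\delta(P)$ and yet $\HH^\delta$ is a positive multiple of $\mu$.
\item There is a relatively Anosov subgroup, with a symmetric form $\phi$, such that $\delta<\infty$ and $\hd\Lc=\infty$.
\end{enumerate}
\end{mainthm}

Theorem~\ref{A} is proven in Section~\ref{sec:dim} and Theorem~\ref{B} in Section~\ref{sec:density}. Theorem~\ref{C} and Corollary~\ref{D} are proven in Section~\ref{sec:cusps}, and the examples occupy Section~\ref{sec:ex}. One point is left open. When $\delta=2\kappa(P)$, Theorem~\ref{C} still decides whether $\HH^\delta(\Lam)>0$, but we do not know whether \eqref{eq:cusp} can then be replaced by the simpler condition in Corollary~\ref{D}(i).

\medskip\noindent
{\bf Some historical remarks.}
The rank one theory was extended to Gromov hyperbolic spaces by Coornaert \cite{Coor} and by Das--Simmons--Urba\'nski \cite{DSU}, among others. Reyes and Wang \cite[Thm.~D]{RW} showed that relatively Morse subgroups with proper symmetric forms fit into that framework. Very recently Wang \cite{Wang} found a relatively Anosov subgroup which is not relatively Morse. Canary--Zhang--Zimmer \cite{CZZ1} proved a Bishop--Jones theorem of a different kind, for the Riemannian metric on projective space and under a hyperconvexity assumption.

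Our lower bound for the dimension uses the tree construction of Bishop and Jones \cite{BJ}. Skenderi \cite{Sk} has used that construction to find free subsemigroups of large critical exponent in transverse groups. We take our shadows, and the form of Lemma~\ref{lem:nest}, from Blayac--Canary--Zhu--Zimmer \cite{BCZZ}. Theorem~\ref{B} is modeled on the maximal density formulas for self-similar sets \cite{AS,Ols}. The cusp groups in our examples act by translations on spaces of polynomials, an idea used by Cooper \cite{Coop} and Wang \cite{Wang}. The ping-pong argument is a variant of one by Zhu and Zimmer \cite{ZZ}.

\section*{Notations}
\begin{itemize}\setlength\itemsep{0em}
\item $\varrho$: an auxiliary metric on $\Gb=\G\sqcup\Lam$, with open balls $B(x,\ve)$
\item $\diam$, $\diam_\varrho$: diameters for $D$ and for $\varrho$
\item $S_\ve(\g)$: the shadow of $\g$ (Definition~\ref{def:shadow})
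\item $\lesssim$, $\asymp$: inequality and equality up to positive multiplicative constants; a subscript indicates a parameter on which these constants depend
\end{itemize}

\section{Geometric preliminaries}\label{sec:prelim}

\subsection{Cocycles and the Gromov premetric}
The $\Delta$-valued distance $d_\Delta(o,go)$ is the Cartan projection of $g$. It is $1$-Lipschitz in each variable. Hence, for fixed $g_1,g_2\in G$,
\begin{equation}\label{eq:bdd}
\sup_{g\in G}|\ell(g_1gg_2)-\ell(g)|<\infty .
\end{equation}
Let $\sigma,\sigma^*:G\times\Ft\to\R$ be the compositions of the partial Iwasawa cocycle with $\phi$ and with $\phi\circ\iota$. They are continuous and satisfy $\sigma(gh,\xi)=\sigma(g,h\xi)+\sigma(h,\xi)$, and likewise for $\sigma^*$. If $\phi$ is dominant, then $\ell$ is subadditive and $\sigma(g,\xi)\le\ell(g)$. We set
\[
|g'|(\xi)=e^{-(\sigma(g,\xi)+\sigma^*(g,\xi))/2}.
\]

Fix antipodal flags $\tau_\pm$ whose parallel set contains $o$. Every antipodal pair has the form $(\xi,\eta)=(g\tau_+,g\tau_-)$, and the \emph{Gromov premetric} is
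\[
D(\xi,\eta)=e^{-(\sigma(g,\tau_+)+\sigma^*(g,\tau_-))/2},\qquad D(\xi,\xi)=0 .
\]
This does not depend on the choice of $g$. It is the premetric of \cite[Sec.~5 and App.~C]{DK} and \cite{DKO}. It is positive and continuous on antipodal pairs, but it need not be symmetric if $\phi$ is not. The cocycle identity gives
\begin{equation}\label{eq:conf}
D(g\xi,g\eta)=e^{-(\sigma(g,\xi)+\sigma^*(g,\eta))/2}D(\xi,\eta).
\end{equation}

We write $g_n\to x$ if $(g_n)$ is $\tmod$-regular and flag-converges to $x$. The set of flags antipodal to $y$ is denoted by $C(y)$. The following facts are standard; see \cite[Prop.~2.3]{CZZ2} and \cite[Lem.~6.5]{Qu}.

\begin{prop}\label{prop:NS}
Suppose that $g_n\to x$ and $g_n^{-1}\to y$. Then, uniformly for $\xi$ in a compact subset of $C(y)$, we have $g_n\xi\to x$, and the differences $\sigma(g_n,\xi)-\ell(g_n)$ and $\sigma^*(g_n,\xi)-\ell(g_n^{-1})$ are bounded.

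Conversely, if the maps $g_n$ and $g_n^{-1}$ converge pointwise to the constants $x$ and $y$ on some nonempty open sets, then $g_n\to x$ and $g_n^{-1}\to y$.
\end{prop}

\subsection{Discrete subgroups and their limit sets}
A discrete subgroup $\G<G$ is \emph{$\tmod$-RA} if every sequence of distinct elements is $\tmod$-regular and any two distinct points of its flag limit set $\Lam$ are antipodal. It is \emph{nonelementary} if $\#\Lam\ge3$. From now on $\G$ is such a group. Then $\Lam$ is perfect, and $\G$ acts on it as a minimal convergence group \cite{KLP}. Since $\G$ contains a nonabelian free group, on which $\|\cdot\|$ grows at most linearly, we have $\delta>0$.

Flag convergence makes $\Gb=\G\sqcup\Lam$ a compact metrizable space in which the points of $\G$ are isolated. The group $\G$ acts on $\Gb$ by homeomorphisms. If $\g_n\to x\in\Lam$ and $\g_n^{-1}\to y$, then $\g_n\to x$ uniformly on compact subsets of $\Gb-\{y\}$; see \cite[Prop.~2.3]{BCZZ}. Fix a metric $\varrho$ on $\Gb$. By compactness and Proposition~\ref{prop:NS}, the following hold for every $\ve>0$:
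\begin{gather}
\g\big(\Gb-B(\g^{-1},\ve)\big)\subset B(\g,\ve)\quad\text{for all but finitely many }\g\in\G,\label{eq:contr}\\
\sigma(\g,\xi)=\ell(\g)+O_\ve(1),\quad \sigma^*(\g,\xi)=\ell(\g^{-1})+O_\ve(1)\quad\text{if }\xi\in\Lam,\ \varrho(\xi,\g^{-1})\ge\ve.\label{eq:est}
\end{gather}
Moreover,
\begin{equation}\label{eq:far}
D(\xi,\eta)\asymp_\ve1\quad\text{if }\xi,\eta\in\Lam,\ \varrho(\xi,\eta)\ge\ve .
\end{equation}
Fix $\ve_1>0$ such that $\ve_1\le\varrho(1,\Lam)$ and $\Lam$ contains three points at mutual distances at least $4\ve_1$. Given any two points of $\Gb$, one of these three points is at distance at least $2\ve_1$ from both.

\begin{defn}[Shadows]\label{def:shadow}
For $\g\in\G$ and $\ve>0$, put $S_\ve(\g)=\{\xi\in\Lam:\varrho(\g^{-1}\xi,\g^{-1})\ge\ve\}$. Let $\Lam_\ve$ be the set of points which lie in $S_\ve(\g)$ for infinitely many $\g$. The \emph{conical limit set} is $\Lc=\bigcup_{\ve>0}\Lam_\ve$.

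A point is \emph{uniformly conical} if, for some $\ve>0$, it lies in $S_\ve(\g_n)$ for a sequence of distinct elements $\g_n$ such that $\g_n^{-1}\g_{n+1}$ takes only finitely many values. These points form the set $\Lu$.
\end{defn}

This is the usual notion of conicality for the convergence action \cite[Lem.~5.4]{BCZZ}, and it agrees with the one defined by Weyl cones \cite{KLP}. By \eqref{eq:contr}, \emph{shadows shrink}: if $\g_n\to x\in\Lam$, then $S_\ve(\g_n)\to\{x\}$. For $\ve\le\ve_1$ every shadow has nonempty interior in $\Lam$, and $S_\ve(1)=\Lam$.

A finitely generated $\tmod$-RA subgroup is \emph{relatively Anosov} if its action on $\Lam$ is geometrically finite, that is, every limit point is conical or bounded parabolic \cite{KL,CZZ3}. The stabilizer $P$ of a parabolic point $p$ is called a \emph{cusp group}. It is infinite, its closure in $\Gb$ is $P\cup\{p\}$, and it acts cocompactly on $\Lam-\{p\}$. There are only countably many parabolic points. We also use Tukia's theorem that a geometrically finite convergence group acts cocompactly on the space of pairs of distinct limit points \cite{Tuk} (see also \cite{Ger}).

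\subsection{Hausdorff measures and conformal measures}
For $U\subset\Lam$ let $\diam U=\sup_{U\times U}D$. Passing to the closure does not change the diameter. Put
\[
\HH^s_r(A)=\inf\Big\{\sum_i(\diam U_i)^s: A\subset\bigcup_{i\in\mathbb N}U_i,\ \diam U_i\le r\Big\},\qquad \HH^s=\lim_{r\to0}\HH^s_r,
\]
and $\hd A=\inf\{s>0:\HH^s(A)=0\}$, with $\inf\emptyset=\infty$. By \eqref{eq:far}, sets of small diameter have small $\varrho$-diameter. So $\HH^s$ is a metric outer measure for $\varrho$, and Borel sets are measurable.

If $\delta<\infty$, a \emph{Patterson--Sullivan measure} is a probability measure $\mu$ on $\Lam$ such that
\[
\mu(\g A)=\int_A|\g'|^\delta\,d\mu\qquad\text{for all $\g\in\G$ and all Borel sets }A .
\]
By minimality it has full support. We say that $\G$ has \emph{divergence type} if $\sum_\g e^{-\delta\|\g\|}=\infty$.

\begin{thm}[{\cite[Sec.~3 and Thm.~1.4]{CZZ2}, \cite[Thm.~1.1]{CZZ3}}]\label{thm:HTS}
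Suppose that $\delta<\infty$. Then a Patterson--Sullivan measure $\mu$ exists. If $\G$ has divergence type, then $\mu$ is unique, has no atoms, and $\mu(\Lc)=1$. Otherwise $\mu(\Lc)=0$. Relatively Anosov subgroups have divergence type.
\end{thm}

\section{Shadows}\label{sec:shadows}

We call $\|\cdot\|$ \emph{proper} if $\{\g\in\G:\|\g\|\le T\}$ is finite for every $T$. This is the case when $\delta<\infty$.

\begin{lem}[Distortion]\label{lem:dist}
Let $\ve>0$.
\begin{enumerate}[(a)]
\item If $\xi,\eta\in S_\ve(\g)$, then $D(\xi,\eta)\asymp_\ve e^{-\|\g\|}D(\g^{-1}\xi,\g^{-1}\eta)$ and $|\g'|(\g^{-1}\xi)\asymp_\ve e^{-\|\g\|}$.
\item If $\g,h\in\G$ and $\varrho(\g^{-1},h)\ge\ve$, then $\|\g h\|=\|\g\|+\|h\|+O_\ve(1)$.
\item Let $u,v\in\G$, $w=v^{-1}u$ and $\xi,\eta\in\Lam$. If $\varrho(\xi,u^{-1})$, $\varrho(\xi,w^{-1})$ and $\varrho(\eta,v^{-1})$ are at least $\ve$, then
\[
D(u\xi,v\eta)\asymp_\ve e^{-(u|v)}D(w\xi,\eta).
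\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{eq:conf} and \eqref{eq:est}. So does (c), once we write $u\xi=v(w\xi)$ and $\sigma(v,w\xi)=\sigma(u,\xi)-\sigma(w,\xi)$.

For (b), choose $\xi\in\Lam$ at distance at least $\ve_1$ from $h^{-1}$ and from $(\g h)^{-1}$. For all but finitely many $h$, \eqref{eq:contr} gives $\varrho(h\xi,h)<\ve/2$, and so $\varrho(h\xi,\g^{-1})\ge\ve/2$. Now apply \eqref{eq:est} to the three terms of $|(\g h)'|(\xi)=|\g'|(h\xi)\,|h'|(\xi)$. The finitely many remaining $h$ are covered by \eqref{eq:bdd}.
\end{proof}

\begin{lem}[Nesting]\label{lem:nest}
Suppose that $\|\cdot\|$ is proper, and let $\ve>0$. There is $\ve'\in(0,\ve]$ with the following property. If $S_\ve(\g)\cap S_\ve(\beta)\ne\emptyset$ and $\|\g\|\le\|\beta\|+1$, then, with $h=\g^{-1}\beta$,
\[
S_\ve(\beta)\subset S_{\ve'}(\g)\qquad\text{and}\qquad\|\beta\|=\|\g\|+\|h\|+O_\ve(1).
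\]
Moreover, $\diam_\varrho(\g^{-1}S_\ve(\beta))\to0$ as $h\to\infty$, uniformly over such pairs.
\end{lem}

\begin{proof}
It suffices to show that every sequence of such pairs $(\g_n,\beta_n)$ has a subsequence along which the conclusions hold uniformly. Note that
\[
\g_n^{-1}S_\ve(\beta_n)=h_n\big(\Lam-B(\beta_n^{-1},\ve)\big),\qquad \g_n^{-1}=h_n\beta_n^{-1}.
\]
If $h_n=h$ is constant, we use \eqref{eq:bdd} and the uniform continuity of $h^{-1}$ on $\Gb$.

Otherwise we may assume that $h_n\to x\in\Lam$, $h_n^{-1}\to y$, $\g_n^{-1}\to a$ and $\beta_n^{-1}\to b$. If $b\ne y$, then Lemma~\ref{lem:dist}(b) applied to $\g_n=\beta_nh_n^{-1}$ gives $\|\g_n\|=\|\beta_n\|+\|h_n\|+O(1)$. This is impossible, since $\|h_n\|\to\infty$. Hence $b=y$, and therefore $\g_n^{-1}S_\ve(\beta_n)\to\{x\}$. These sets meet $\Lam-B(\g_n^{-1},\ve)$, so $\varrho(x,a)\ge\ve$. For large $n$ this gives $S_\ve(\beta_n)\subset S_{\ve/2}(\g_n)$, and Lemma~\ref{lem:dist}(b) applies to $\beta_n=\g_nh_n$.
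\end{proof}

\begin{prop}\label{prop:T}
Condition \eqref{eq:T} holds if and only if $D$ is bounded on $\Lam\times\Lam$. In that case
\begin{equation}\label{eq:diam}
\diam S_\ve(\g)\lesssim_\ve e^{-\|\g\|}.
\end{equation}
\end{prop}

\begin{proof}
Condition \eqref{eq:T} says that $(u|v)$ is bounded below on $\G\times\G$. Given $u,v$, put $w=v^{-1}u$. Choose $\xi\in\Lam$ at distance at least $\ve_1$ from $u^{-1}$ and $w^{-1}$. Then choose $\eta\in\Lam$ at distance at least $\ve_1$ from $v^{-1}$ and $w\xi$. By Lemma~\ref{lem:dist}(c) and \eqref{eq:far}, the points $u\xi\in S_{\ve_1}(u)$ and $v\eta\in S_{\ve_1}(v)$ satisfy $D(u\xi,v\eta)\asymp e^{-(u|v)}$.

Thus boundedness of $D$ implies \eqref{eq:T}. For the converse, let $u$ and $v$ tend to two given distinct points of $\Lam$, and use that shadows shrink and that $D$ is continuous off the diagonal. Finally, \eqref{eq:diam} follows from Lemma~\ref{lem:dist}(a).
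\end{proof}

\section{Hausdorff dimension}\label{sec:dim}

Theorem~\ref{A} is the combination of the three propositions in this section.

\begin{prop}\label{prop:lower}
If $0<s<\delta$, then $\HH^s(\Lu)>0$.
\end{prop}

\begin{proof}
Given distinct $x,a\in\Lam$ and $0<\ve\le\varrho(x,a)/5$, let $Z=\{\xi\in\Lam:\varrho(\xi,x)\le2\ve\}$. Let $\mathcal A$ be the set of $\g\in\G$ such that $\g\in B(x,\ve)$, $\g^{-1}\in B(a,\ve)$, and the inclusion \eqref{eq:contr} holds for both $\g$ and $\g^{-1}$. For $\g\in\mathcal A$,
\begin{equation}\label{eq:pp}
\g Z\subset Z\cap S_\ve(\g),\qquad \g^{-1}\big(\Gb-B(x,2\ve)\big)\subset B(a,2\ve).
\end{equation}

\begin{claim}
We can choose $x,a,\ve$ so that, for every $M$, there is a finite set $J\subset\mathcal A$ with $\#J\ge2$ such that the sets $tZ$, $t\in J$, are pairwise disjoint and $\sum_{t\in J}e^{-s\|t\|}\ge M$.
\end{claim}

\begin{proof}[Proof of claim]
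Suppose first that $\|\cdot\|$ is proper, and fix $s'\in(s,\delta)$. By compactness there are $x,a\in\Lam$ such that $\sum e^{-s'\|\g\|}$ diverges over the elements with $(\g,\g^{-1})$ in any given neighborhood of $(x,a)$. By \eqref{eq:bdd}, the pair $(gx,a)$ has the same property for each $g\in\G$. So we may assume that $x\ne a$, and we take $\ve=\varrho(x,a)/5$.

Let $\mathcal A_n=\{\g\in\mathcal A:n\le\|\g\|<n+1\}$. Since the series at $s'$ diverges over $\mathcal A$, the numbers $e^{-sn}\#\mathcal A_n$ are unbounded as $n\to\infty$. If $\g,\beta\in\mathcal A_n$ and $\g Z\cap\beta Z\ne\emptyset$, then $\|\g^{-1}\beta\|$ is bounded by Lemma~\ref{lem:nest}. So each $\g Z$ meets at most $m$ of the others, with $m$ independent of $n$. A maximal disjoint subfamily has at least $\#\mathcal A_n/(m+1)$ members, and for suitable $n$ it provides $J$.

If $\|\cdot\|$ is not proper, take distinct elements $\g_n$ with $\|\g_n\|$ bounded above and with $\g_n\to x$, $\g_n^{-1}\to a$, $\g_n^{-1}x\to b$. Replacing $\g_n$ by $\g_ng$, where $gx\notin\{a,b\}$, we may assume that $x\notin\{a,b\}$. Take $5\ve=\min\{\varrho(x,a),\varrho(x,b)\}$. For large $n$ we have $\g_n\in\mathcal A$ and $x\notin\g_nZ$, while $\g_nZ\to\{x\}$. Hence infinitely many of the compact sets $\g_nZ$ are pairwise disjoint, and a large finite collection of them provides $J$.
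\end{proof}

By Lemma~\ref{lem:dist}(a) there is $c>0$ such that $D(t\xi,t\eta)\ge r_tD(\xi,\eta)$ for all $t\in\mathcal A$ and $\xi,\eta\in Z$, where $r_t=ce^{-\|t\|}$. Choose $J$ as in the claim with $\sum_{t\in J}r_t^s\ge1$. Let $\rho>0$ be the minimum of $D$ on the sets $tZ\times t'Z$ with $t\ne t'$ in $J$.

For $\mathbf t=(t_i)\in J^{\mathbb N}$ put $w_n=t_1\cdots t_n$, and pick a point $\pi(\mathbf t)\in\bigcap_nw_nZ$. The sets $w_nZ$ decrease strictly, so the $w_n$ are distinct. By \eqref{eq:pp} and induction, $w_n^{-1}\in B(a,2\ve)$. Since $w_n^{-1}\pi(\mathbf t)\in Z$, we get $\pi(\mathbf t)\in S_\ve(w_n)$ for all $n$. Thus $\pi(\mathbf t)\in\Lu$.

Let $\nu$ be the Bernoulli measure on $J^{\mathbb N}$ with weights $r_t^s/\sum_{t'}r_{t'}^s\le r_t^s$, regarded as an outer measure. It has no atoms. Suppose that $U\subset\Lam$ and that $\pi^{-1}U$ contains at least two sequences. Let $t_1,\dots,t_n$ be the longest prefix common to all of them. Two of them differ in position $n+1$, so
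\[
\diam U\ge\rho\,r_{t_1}\cdots r_{t_n},\qquad\text{and hence}\qquad \nu(\pi^{-1}U)\le(\diam U/\rho)^s .
\]
The last inequality is trivial for all other $U$. Summing it over a countable cover of $\Lu$ gives $\HH^s(\Lu)\ge\rho^s$.
\end{proof}

\begin{prop}\label{prop:upper}
Let $s>\delta$. Then $\HH^s(\Lu)=0$. If \eqref{eq:T} holds, then $\HH^s(\Lc)=0$.
\end{prop}

\begin{proof}
The shadows $S_\ve(\g)$ with $\|\g\|\ge T$ cover $\Lam_\ve$, and $\sum_{\|\g\|\ge T}e^{-s\|\g\|}\to0$ as $T\to\infty$. So the second assertion follows from \eqref{eq:diam}.

For $\ve\le\ve_1$ and a finite set $\Phi\subset\G$, let $Y$ be the set of points which lie in $\bigcap_{n\ge0}S_\ve(\g_n)$ for some sequence of distinct elements with $\g_0=1$ and $\g_n^{-1}\g_{n+1}\in\Phi$. Countably many such sets $Y$ cover $\Lu$. It therefore suffices to prove that $\diam(Y\cap S_\ve(\g))\lesssim e^{-\|\g\|}$.

Let $\xi\ne\eta$ be points of $Y\cap S_\ve(\g)$, and let $(\g_n)$ be a sequence as above for $\xi$. As shadows shrink, there is a largest $n$ with $\eta\in S_{\ve/2}(\g_n)$. Then $\varrho(\g_{n+1}^{-1}\xi,\g_{n+1}^{-1}\eta)\ge\ve/2$, and hence
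\[
\varrho(\g_n^{-1}\xi,\g_n^{-1}\eta)\ge c=c(\ve,\Phi)>0 .
\]
Lemma~\ref{lem:dist}(a) and \eqref{eq:far} give $D(\xi,\eta)\lesssim e^{-\|\g_n\|}$. If $\|\g_n\|\ge\|\g\|$, we are done. Otherwise we apply Lemma~\ref{lem:nest} to the pair $(\g_n,\g)$, with parameter $\ve/2$. Since $\g_n^{-1}S_{\ve/2}(\g)$ has $\varrho$-diameter at least $c$, the element $\g_n^{-1}\g$ lies in a fixed finite set. So $\|\g\|\le\|\g_n\|+O(1)$.
\end{proof}

\begin{prop}\label{prop:baire}
If \eqref{eq:T} fails, then $\Lc$ cannot be covered by countably many sets of finite diameter.
\end{prop}

\begin{proof}
Suppose that a nonempty open subset of $\Lam$ has finite diameter. By \eqref{eq:conf}, so does each of its translates. Finitely many translates cover $\Lam$, and by \eqref{eq:far} $D$ is bounded on the pairs which lie in no common translate. Then $D$ is bounded, contrary to Proposition~\ref{prop:T}. Hence every set of finite diameter is nowhere dense in $\Lam$.

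On the other hand, for each finite $\Phi\subset\G$, the union of the interiors of the shadows $S_{\ve_1}(\g)$ with $\g\notin\Phi$ is open. It is dense because shadows shrink. Thus $\Lc$ contains a dense $G_\delta$ subset of $\Lam$, and Baire's theorem applies.
\end{proof}

\section{Hausdorff density}\label{sec:density}

In this section and the next, \eqref{eq:T} holds, $\delta<\infty$, and $\mu$ is a Patterson--Sullivan measure. By Lemma~\ref{lem:dist}(a), Borel sets $A\subset S_\ve(\g)$ satisfy $\mu(A)\asymp_\ve e^{-\delta\|\g\|}\mu(\g^{-1}A)$. As $\mu$ has full support, the choice of $\ve_1$ yields the shadow lemma:
\begin{equation}\label{eq:SL}
\mu(S_\ve(\g))\asymp_\ve e^{-\delta\|\g\|}\qquad(\ve\le\ve_1).
\end{equation}
In particular, conical points are not atoms.

\subsection{The isodiametric constant}
For a compact set $E\subset\Lam$ with at least two points and for $\zeta\in\Lam-E$, put
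\[
R(E)=\frac{\mu(E)}{(\diam E)^\delta},\qquad R_\zeta(E)=\frac{\mu_\zeta(E)}{(\diam_{D_\zeta}E)^\delta}.
\]
Both denominators are positive and finite, and $R_\zeta(E)$ is continuous in $\zeta$. By \eqref{eq:conf}, passing from $(\zeta,E)$ to $(\g\zeta,\g E)$ multiplies the diameter by $|\g'|(\zeta)^{-1}$ and the measure by $|\g'|(\zeta)^{-\delta}$. Therefore
\begin{equation}\label{eq:inv}
R_{\g\zeta}(\g E)=R_\zeta(E).
\end{equation}
If $\varrho(\zeta,E)\ge\ve$ and $\diam_\varrho E$ is small, then $D(\cdot,\zeta)$ and $D(\zeta,\cdot)$ are nearly constant on $E$. So
\begin{equation}\label{eq:loc}
R_\zeta(E)=(1+o(1))R(E)\quad\text{as }\diam_\varrho E\to0,\text{ uniformly for }\varrho(\zeta,E)\ge\ve .
\end{equation}

\begin{lem}\label{lem:I}
\begin{enumerate}[(a)]
\item The number $I=I(\mu)=\sup_ER_\zeta(E)$ is positive and does not depend on $\zeta$.
\item If $g_n\in\G$ and $g_n^{-1}\to\zeta\in\Lam-E$, then $R(g_nE)\to R_\zeta(E)$.
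\item $I=\lim_{r\to0}\sup\{R(E):\diam_\varrho E\le r\}$. In particular, $I<\infty$ if and only if $R$ is bounded.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The supremum is positive because $\mu$ has full support. It is a lower semicontinuous function of $\zeta$, and it is $\G$-invariant by \eqref{eq:inv}. Since all orbits are dense, it is constant.

(b) We may assume that $g_n\to x$. Choose $\zeta'\in\Lam-\{x\}$. Then $g_nE\to\{x\}$ and $g_n^{-1}\zeta'\to\zeta$. By \eqref{eq:loc} and \eqref{eq:inv},
\[
R(g_nE)=(1+o(1))R_{\zeta'}(g_nE)=(1+o(1))R_{g_n^{-1}\zeta'}(E)\longrightarrow R_\zeta(E).
\]

(c) The limit is at least $I$ by (b), and at most $I$ by (a) and \eqref{eq:loc}. By \eqref{eq:far}, $R$ is bounded on the sets with $\diam_\varrho E\ge r$, which gives the last statement.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}
Vitali's lemma for balls is not available, so we cover by translates of a single nearly extremal set. We start with a covering lemma for shadows.

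\begin{lem}\label{lem:vitali}
Let $\ve\le\ve_1$, let $V\subset\Lam$ be open and let $T>0$. There are elements $\g_i$ with $\|\g_i\|\ge T$ such that the shadows $S_\ve(\g_i)$ are pairwise disjoint subsets of $V$, and $V\cap\Lam_\ve\subset\bigcup_iS_{\ve'}(\g_i)$. Here $\ve'$ is given by Lemma~\ref{lem:nest}. Consequently, $\mu$-null subsets of $\Lc$ are $\HH^\delta$-null.
\end{lem}

\begin{proof}
The shadows $S_\ve(\g)\subset V$ with $\|\g\|\ge T$ cover $V\cap\Lam_\ve$. Go through them in order of increasing $\|\g\|$, keeping each one that misses those already kept. Lemma~\ref{lem:nest} gives the covering property. By \eqref{eq:diam} and \eqref{eq:SL},
\[
\sum_i(\diam S_{\ve'}(\g_i))^\delta\lesssim_\ve\sum_i\mu(S_\ve(\g_i))\le\mu(V).
\]
Letting $T\to\infty$, we get $\HH^\delta(V\cap\Lam_\ve)\lesssim_\ve\mu(V)$. The last assertion follows by outer regularity of $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
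Let $A\subset\Lc$ be Borel. We first show that $\HH^\delta(A)\ge\mu(A)/I$, and for this we may assume that $I<\infty$. Cover $A$ by sets $U_i\subset A$ of diameter at most $r$. Those which are singletons are $\mu$-null. By Lemma~\ref{lem:I}(c), the others satisfy $\mu(\overline U_i)\le(I+o(1))(\diam U_i)^\delta$ as $r\to0$. Summing over $i$ gives the inequality.

For the opposite inequality, fix $0<I'<I$, and choose $\zeta$ and $E$ with $R_\zeta(E)>I'$. In particular $\mu(E)>0$. By Lemma~\ref{lem:I}(b), there is an open neighborhood $W$ of $\zeta$ in $\Gb$ with $\overline W\cap E=\emptyset$ such that
\begin{equation}\label{eq:good}
(\diam gE)^\delta\le\mu(gE)/I'\qquad\text{whenever }g\in\G,\ g^{-1}\in W .
\end{equation}
We call these sets $gE$ \emph{good}. By minimality, there is a finite set $\Phi\subset\G$ such that the sets $hW$, $h\in\Phi$, cover $\Lam$. They then also cover all but finitely many points of $\G$. Fix any $\ve\le\ve_1$ with $\ve\le\varrho(h\overline W,hE)$ for all $h\in\Phi$.

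If $\|\g\|$ is large, then $\g^{-1}\in hW$ for some $h\in\Phi$. The set $\g hE$ is good and lies in $S_\ve(\g)$, and
\[
\mu(\g hE)\gtrsim e^{-\delta\|\g\|}\gtrsim\mu(S_{\ve'}(\g)).
\]
Together with Lemma~\ref{lem:vitali} and \eqref{eq:diam}, this gives a constant $c>0$ with the following property. For every $r>0$, every open set $V$ contains finitely many disjoint good sets of diameter at most $r$ whose total measure is at least $c\,\mu(V\cap\Lam_\ve)$.

Fix $r$ and an open set $V_0$. Obtain the open set $V_{n+1}$ from $V_n$ by removing such a finite family. Then $c\sum_n\mu(V_n\cap\Lam_\ve)\le1$. So the set $\Lam_\ve\cap\bigcap_nV_n$ is $\mu$-null, and it is $\HH^\delta$-null by Lemma~\ref{lem:vitali}. The rest of $V_0\cap\Lam_\ve$ is covered by the removed sets, which are disjoint subsets of $V_0$. By \eqref{eq:good},
\[
\HH^\delta_r(V_0\cap\Lam_\ve)\le\mu(V_0)/I'.
\]
Letting $r\to0$ and using outer regularity, we get $\HH^\delta(A\cap\Lam_\ve)\le\mu(A)/I'$. Now let $\ve\to0$ and then $I'\to I$. This proves the formula. The remaining assertions follow from Theorem~\ref{thm:HTS}.
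\end{proof}

\section{Relatively Anosov subgroups}\label{sec:cusps}

We now assume in addition that $\G$ is relatively Anosov. Then $\Lam-\Lc$ is countable and $\mu$ has no atoms. Theorems~\ref{A} and \ref{B} give $\hd\Lam=\delta$ and $\HH^\delta=\mu/I$ on all of $\Lam$. By Lemma~\ref{lem:I}(c), Theorem~\ref{C} is reduced to the following statement.

\begin{thm}\label{thm:cusp}
The function $R$ is bounded if and only if every cusp group satisfies \eqref{eq:cusp}.
\end{thm}

We first record some estimates near a parabolic point $p$ with stabilizer $P$. Choose a compact set $Q\subset\Lam-\{p\}$ with $PQ=\Lam-\{p\}$. Then $\mu(Q)>0$ and $\varrho(Q,P)>0$. Since $wQ\to\{p\}$ as $w\to\infty$ in $P$, there is a finite set $\Phi=\Phi^{-1}\subset P$, containing $1$, such that $\varrho(wQ,Q)$ is bounded away from zero for $w\in P-\Phi$. Lemma~\ref{lem:dist}, \eqref{eq:far} and the boundedness of $D$ give, for $u,v\in P$ and $\xi,\eta\in Q$,
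\begin{gather}
\mu(uQ)\asymp e^{-\delta\|u\|},\qquad D(u\xi,v\eta)\lesssim e^{-(u|v)},\label{eq:c1}\\
D(u\xi,v\eta)\asymp e^{-(u|v)}\quad\text{if }v^{-1}u\notin\Phi .\label{eq:c2}
\end{gather}

\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
Suppose that $R$ is bounded, and let $F\subset P$ be finite and nonempty. Each point lies in at most $\#\Phi$ of the sets $uQ$. So \eqref{eq:c1} gives
\[
\sum_{u\in F}e^{-\delta\|u\|}\lesssim\mu(FQ)\lesssim(\diam FQ)^\delta\lesssim\max_{u,v\in F}e^{-\delta(u|v)} .
\]

Conversely, assume \eqref{eq:cusp} for all cusp groups, and suppose that $R(E_n)\to\infty$. By inner regularity, we may assume that the compact sets $E_n$ contain no parabolic points. We pass to subsequences freely. Two observations will be used repeatedly. First, along any sequence of sets on which $R$ tends to infinity, the $\varrho$-diameters tend to zero. Second, $R(\g^{-1}E)\asymp_\ve R(E)$ whenever $E\subset S_\ve(\g)$.

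By cocompactness on pairs, there is $\ve\le\ve_1$ such that any two distinct points of $\Lam$ can be moved by an element of $\G$ to points at distance greater than $\ve$. The set of $\g$ with $E_n\subset S_\ve(\g)$ contains $1$, and it is finite because shadows shrink. Let $\g_n$ be an element of this set with \emph{maximal} $\|\g_n\|$, and put $E_n'=\g_n^{-1}E_n$. Then $R(E_n')\to\infty$. So we may assume that $E'_n\to\{z\}$ and $\g_n^{-1}\to a$, where $z\in\Lam$ and $\varrho(a,z)\ge\ve$.

\begin{claim}
There do not exist $c>0$ and elements $h_n\to z$ with $E_n'\subset S_c(h_n)$, even along a subsequence.
\end{claim}

\begin{proof}[Proof of claim]
Otherwise $R(h_n^{-1}E'_n)\to\infty$. We may then assume that $h_n^{-1}E'_n\to\{b\}$ and $h_n^{-1}\to a'$, where $a',b\in\Lam$ are distinct. Since $a\ne z$, we also have $h_n^{-1}\g_n^{-1}\to a'$. Choose $g\in\G$ with $\varrho(ga',gb)>\ve$, and put $k_n=\g_nh_ng^{-1}$. Then $k_n^{-1}\to ga'$ and $k_n^{-1}E_n\to\{gb\}$. So $E_n\subset S_\ve(k_n)$ for large $n$. By Lemma~\ref{lem:dist}(b) and \eqref{eq:bdd},
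\[
\|k_n\|=\|\g_n\|+\|h_n\|+O(1).
\]
As $\|h_n\|\to\infty$, this contradicts the maximality of $\|\g_n\|$.
\end{proof}

Suppose that $z$ is conical. Then $z\in S_{2c}(h_m)$ for some $c>0$ and some $h_m\to z$. Each $S_c(h_m)$ is a neighborhood of $z$, so it contains $E'_n$ for all large $n$. This contradicts the claim.

Hence $z=p$ is parabolic. With $P,Q,\Phi$ as above, let
\[
F_n=\{u\in P:uQ\cap E_n'\ne\emptyset\}.
\]
This set is finite, since $E'_n$ is compact and misses $p$. Since $E'_n\to\{p\}$, we have $F_n\to\{p\}$ in $\Gb$. If $F_n\subset u_n\Phi$ for some $u_n\in F_n$, then $u_n^{-1}E'_n\subset\Phi Q$, and so $E'_n\subset S_c(u_n)$ with $c=\varrho(\Phi Q,P)>0$. By the claim this happens for only finitely many $n$. Thus, for large $n$, every $u\in F_n$ admits some $w\in F_n$ with $u^{-1}w\notin\Phi$.

We deduce that
\begin{equation}\label{eq:c3}
e^{-(u|v)}\lesssim\diam E_n'\qquad\text{for all }u,v\in F_n .
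\end{equation}
If $v^{-1}u\notin\Phi$, this follows from \eqref{eq:c2}. If $v^{-1}u\in\Phi$, then $(u|v)=\|u\|+O(1)$ by \eqref{eq:bdd}. Choose $w$ as above. By \eqref{eq:T},
\[
(u|w)+(w|u)=\|u\|+\|w\|-\|u^{-1}w\|\le2\|u\|+O(1).
\]
So one of $(u|w)$ and $(w|u)$ is at most $(u|v)+O(1)$, and \eqref{eq:c2} applies to that pair.

Finally, \eqref{eq:c1}, \eqref{eq:cusp} and \eqref{eq:c3} give
\[
\mu(E'_n)\lesssim\sum_{u\in F_n}e^{-\delta\|u\|}\lesssim(\diam E'_n)^\delta ,
\]
which contradicts $R(E'_n)\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
As $\phi$ is symmetric, $\sigma=\sigma^*$ and $2(u|v)=\|u\|+\|v\|-\|u^{-1}v\|$.

(i) Let $P$ be the stabilizer of $p$, and fix $\xi\in\Lam-\{p\}$. The homomorphism $u\mapsto|u'|(p)$ is trivial on $P$. Indeed, if $|u'|(p)>1$, then $u$ has infinite order and $u^n\xi\to p$. By \eqref{eq:conf}, $D(u^{n+1}\xi,p)/D(u^n\xi,p)\to|u'|(p)>1$, contrary to the boundedness of $D$.

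For fixed $u\in P$ and $w\to\infty$ in $P$, it follows that
\[
\frac{|((wu)^{-1})'|(\xi)}{|(w^{-1})'|(\xi)}=|(u^{-1})'|(w^{-1}\xi)\longrightarrow1 .
\]
By \eqref{eq:est}, there is thus a constant $C_0$, independent of $u$, such that $\big|\|wu\|-\|w\|\big|\le C_0$ for all but finitely many $w\in P$. Now let $F\subset P$ satisfy $\|u^{-1}v\|\le T$ for all $u,v\in F$. Apply \eqref{eq:cusp} to $wF$, with $w$ chosen to work for every $u\in F$. This gives
\[
\#F\cdot e^{-\delta\|w\|}\lesssim e^{-\delta\|w\|+\delta T/2},
\]
as required.

(ii) Let $F\subset P$ be finite and nonempty, and put $m=\min_{u,v\in F}(u|v)$. Then
\begin{equation}\label{eq:m}
\|u\|\ge m,\qquad\|u^{-1}v\|\le\|u\|+\|v\|-2m\qquad(u,v\in F).
\end{equation}
We must show that $\sum_{u\in F}e^{-\delta\|u\|}\lesssim e^{-\delta m}$.

Suppose that $\delta>2\kappa(P)$. By \eqref{eq:m}, at most $n_P(2j+2)$ elements of $F$ have $\|u\|\in[m+j,m+j+1)$. So the sum is at most $e^{-\delta m}\sum_{j\ge0}n_P(2j+2)e^{-\delta j}$, and this series converges.

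Suppose that $N_P(T)=O(e^{\delta T/2})$. This bound then holds for all real $T$. Let $u_0\in F$ have minimal norm $t$. By \eqref{eq:m} with $u=u_0$, the number of $v\in F$ with $\|v\|\in[t+j,t+j+1)$ is at most
\[
N_P(2t-2m+j+1)\lesssim e^{\delta(t-m+j/2)} .
\]
So the sum is $\lesssim e^{-\delta m}\sum_{j\ge0}e^{-\delta j/2}$.
\end{proof}

\begin{rem}
Suppose that $\|uv\|\le\max\{\|u\|,\|v\|\}+C$ on $P$, as for a parabolic group of isometries of a hyperbolic space. Then $N_P(T-C)\le n_P(T)\le N_P(T)$. The two parts of Corollary~\ref{D} now match, and they give the criterion $N_P(T)=O(e^{\delta T/2})$ of Sullivan and of Kim--Oh.
\end{rem}

\section{Examples}\label{sec:ex}

\subsection{Cusp groups from polynomials}
Call a polynomial $f:\R^2\to[1,\infty)$ \emph{admissible} if it is even and proper, and if $f(u+v)/f(u)\to1$ as $u\to\infty$ for every $v\in\R^2$. Let $V_f$ be the span of the translates of $f$. It is finite-dimensional and contains all derivatives of $f$, so $\dim V_f\ge3$ and $1\in V_f$. The group $\R^2$ acts on $V_f$ by the unipotent operators $\mathsf T_ug=g(\cdot+u)$.

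For $g\in V_f$ the limit $\lambda(g)=\lim_{u\to\infty}g(u)/f(u)$ exists, and $\lambda(f)=1$, $\lambda(1)=0$. By admissibility, $\mathsf T_u/f(u)$ converges to the rank one operator $g\mapsto\lambda(g)\cdot1$. Since $f$ is even, so does $\mathsf T_u^{-1}/f(u)$. Thus, in the manifold of flags (line $\subset$ hyperplane) of $V_f$,
\begin{equation}\label{eq:poly}
\mathsf T_u\to(\R\cdot1\subset\ker\lambda)\ \text{ as }u\to\infty,\qquad\text{and}\qquad\log\|\mathsf T_u^{\pm1}\|_{\mathrm{op}}=\log f(u)+O(1).
\end{equation}

Given admissible $f_1,\dots,f_k$, let $G=\prod_i\SL(V_{f_i})$, and let $\Ft$ be the product of these flag manifolds. Let $\phi_i$ be the dominant symmetric form with
\[
\ell_i(g)=\tfrac12\big(\log\|g_i\|_{\mathrm{op}}+\log\|g_i^{-1}\|_{\mathrm{op}}\big),
\]
and let $\sigma_i$ be its cocycle. Embed $\mathrm{SO}_0(2,1)$ in each factor as a $3\times3$ block, and diagonally in $G$. Then $\partial\mathbb H^2$ embeds equivariantly as a circle of pairwise antipodal flags, and $\ell_i(h)=d_{\mathbb H^2}(x_0,hx_0)+O(1)$ on this subgroup, for any $x_0\in\mathbb H^2$.

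Let $H<\mathrm{SO}_0(2,1)$ be a nonelementary Schottky group, with limit set $\Lam_H$. Let $p$ be a point of the circle outside $\Lam_H$. Embed $\Z^2$ in $G$ by the operators $\mathsf T_u$, conjugated so that their limit flag in \eqref{eq:poly} is $p$. Then $\ell_i(u)=\log f_i(u)+O(1)$.

\begin{prop}\label{prop:free}
For all large $q$, the group $\G$ generated by $H$ and $P=q\Z^2$ is relatively Anosov, and its cusp groups are the conjugates of $P$. Moreover, let $\phi$ be a linear combination of the $\phi_i$, and let $s>0$ be such that $\sum e^{-s\ell(g)}$ converges over $H$ and over $\Z^2$. Then $\delta\le s$ for all large $q$.
\end{prop}

\begin{proof}
The compact set $\Lam_H\cup(Hp-\{p\})$ is antipodal to $p$. Choose compact neighborhoods $A_H$ of this set and $A_P$ of $p$ such that every flag in $A_H$ is antipodal to every flag in $A_P$. By Proposition~\ref{prop:NS}, all but finitely many $h\in H$ send $A_P$ into $A_H$. After shrinking $A_P$, every $h\ne1$ does.

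Fix a Riemannian metric on $\Ft$. The singular value decomposition shows that the convergence $g_n\xi\to x$ in Proposition~\ref{prop:NS} is $C^1$ on compact subsets of $C(y)$. So the elements of $H$ have a common Lipschitz constant $L\ge1$ on $A_P$. For large $q$, every nontrivial element of $P$ maps $A_H$ into $A_P$ and is $1/(2L)$-Lipschitz on $A_H$. By ping-pong, $\G=H*P$.

For a reduced word $w=g_1\cdots g_n$, put $A(w)=A_P$ if $g_n\in H$, and $A(w)=A_H$ if $g_n\in P$. The set $wA(w)$ has Riemannian diameter $O(2^{-n/2})$. It lies in $A_H$ or in $A_P$ according to the factor containing $g_1$.

\emph{Regularity.} By a \emph{code} we mean one of the following:
\begin{itemize}\setlength\itemsep{0em}
\item an infinite reduced word, which represents the point $\bigcap_nw_nA(w_n)$, where the $w_n$ are its prefixes;
\item a reduced word $w$, empty or ending in $P$, followed by a terminal symbol $\xi\in\Lam_H$, which represents $w\xi$;
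\item a reduced word $w$, empty or ending in $H$, followed by the terminal symbol $p$, which represents $wp$.
\end{itemize}
We assign the terminal symbols to the factors $H$ and $P$, respectively. A coded point lies in $A_H$ or in $A_P$ according to the factor of its first symbol.

Let $(\g_n)$ be a sequence of distinct elements. After extraction, $A(\g_n)$ is constant and one of two things happens. Either every syllable of $\g_n$ stabilizes, or $\g_n$ begins with a fixed word followed by a syllable which tends to infinity in one factor. In both cases, after a further extraction, $\g_nA(\g_n)$ converges to a coded point. The same applies to $\g_n^{-1}$. By Proposition~\ref{prop:NS}, $\G$ is discrete and regular, and $\Lam$ is the set of coded points.

\emph{Antipodality.} Take two distinct codes. Translating by their common prefix, we may assume that their first symbols differ. If these belong to different factors, then one point is in $A_H$ and the other is in $A_P$. If they belong to the same factor and one of them is a syllable $g$, then translating by $g^{-1}$ reduces to the previous case. Otherwise the two points are distinct points of $\Lam_H$. In all cases they are antipodal. In particular codes are unique, and so the stabilizer of $p$ is $P$.

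\emph{Geometric finiteness.} Let $\xi$ be coded by an infinite word, and let $w_n$ run over its prefixes ending in $H$. Then $w_n^{-1}\xi\in A_P$, whereas $w_n^{-1}$ accumulates only in $A_H$. So $\xi$ is conical. The points of $\G\Lam_H$ are conical because $H$ is convex-cocompact. Finally, $p$ is bounded parabolic, since $\Lam-\{p\}=P(\Lam\cap A_H)$.

\emph{The critical exponent.} By Proposition~\ref{prop:NS}, there is $C$, independent of $q$, such that $\sigma_i(g,\xi)\ge\ell_i(g)-C$ for every syllable $g$ and every $\xi\in A(g)$. For a reduced word $w=g_1\cdots g_n$ and $\xi\in A(w)$, dominance of $\phi_i$ and the cocycle identity give
\[
\sum_j\ell_i(g_j)-Cn\le\sigma_i(w,\xi)\le\ell_i(w)\le\sum_j\ell_i(g_j).
\]
Hence $\ell(w)\ge\sum_j\ell(g_j)-C'n$, with $C'$ independent of $q$. Summing over reduced words, we see that the Poincar\'e series of $\G$ converges at $s$ as soon as
\[
e^{2sC'}\sum_{h\in H-\{1\}}e^{-s\ell(h)}\sum_{u\in q\Z^2-\{0\}}e^{-s\ell(u)}<1 .
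\]
This holds for all large $q$.
\end{proof}

\subsection{A Hausdorff measure below Sullivan's threshold}
\begin{proof}[Proof of Theorem~\ref{E}(i)]
Take $k=1$, $\phi=\phi_1$ and
\[
f(x,y)=1+x^{10}+(y-x^3)^4 .
\]
This polynomial is even and proper. A bounded translation changes $x$ by $O(1)=o(f^{1/10})$, and it changes $y-x^3$ by $O(1+x^2)=O(f^{1/5})=o(f^{1/4})$. So $f$ is admissible.

The number of points of $q\Z^2$ with $f\le t$ is comparable to $t^{1/10}t^{1/4}$. Therefore $\delta(P)=7/20$.

Now let $F\subset\Z^2$ satisfy $f(u-v)\le t$ for all $u,v\in F$. Each vertical line contains $O(t^{1/4})$ points of $F$. Consider three points $(x_j,y_j)\in F$ with $a=x_2-x_1>0$ and $b=x_3-x_2>0$. The numbers
\[
y_2-y_1-a^3,\qquad y_3-y_2-b^3,\qquad y_3-y_1-(a+b)^3
\]
have absolute value at most $t^{1/4}$. The sum of the first two minus the third equals $3ab(a+b)$, so $ab(a+b)\le t^{1/4}$. If $F$ meets at least $2m+1$ vertical lines, we can arrange that $a,b\ge m$, and then $m\le t^{1/12}$. Hence $\#F\lesssim t^{1/12}t^{1/4}=t^{1/3}$, and $\kappa(P)\le1/3$.

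The critical exponents of Fuchsian Schottky groups fill the interval $(0,1)$. Choose $H$ with critical exponent $\delta(H)\in(2/3,7/10)$, and apply Proposition~\ref{prop:free} with $s\in(\delta(H),7/10)$. For large $q$,
\[
2\kappa(P)\le\tfrac23<\delta(H)\le\delta<\tfrac7{10}=2\delta(P).
\]
The form $\phi$ is dominant, so \eqref{eq:T} holds. By Corollary~\ref{D}(ii) and Theorem~\ref{C}, $\HH^\delta$ is a positive multiple of $\mu$.
\end{proof}

\subsection{A limit set of infinite dimension}
\begin{proof}[Proof of Theorem~\ref{E}(ii)]
Take $k=2$ and any $H$, and let
\[
f_1=1+x^2+y^2,\qquad f_2=1+x^4+y^2,\qquad\phi=\phi_2-\tfrac34\phi_1 .
\]
Both polynomials are admissible. On $H$ we have $\ell(h)=\frac14d_{\mathbb H^2}(x_0,hx_0)+O(1)$. On $\Z^2$ we have $\ell\ge\frac14\log f_1-O(1)$, because $f_2\ge f_1/2$. So Proposition~\ref{prop:free} applies with $s=5$, and $\delta<\infty$ for large $q$.

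For large $m\in q\Z$, let $u=(m,m^2)$ and $v=(0,-m^2)$. Then
\[
\ell(u)=\log m+O(1),\qquad\ell(v)=\log m+O(1),\qquad\ell(u+v)=\tfrac52\log m+O(1).
\]
Thus \eqref{eq:T} fails, and $\hd\Lc=\infty$ by Theorem~\ref{A}(iii).
\end{proof}

\begin{rem}
The RA hypothesis cannot simply be dropped from Theorem~\ref{A}, even for dominant forms. Let $\G$ be a product of two cocompact Fuchsian groups, and let $\ell=a\,d_1+b\,d_2$ with $a>b>0$, where $d_1,d_2$ are the displacements in the two factors. Then $\delta=1/b$. On $S^1\times S^1$ we have $D\asymp|\xi_1-\eta_1|^a|\xi_2-\eta_2|^b$. Covering by strips (short arc)$\times S^1$ shows that the whole limit set has dimension at most $1/a<\delta$.
\end{rem}

\end{document}
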